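\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{dsfont}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\allowdisplaybreaks

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Fa}{\widehat{F}_{\alpha}}

\begin{document}

\title[Sharp conditions for the $\alpha$-Farey transfer operator]{Necessary and sufficient conditions for the asymptotics of the $\alpha$-Farey transfer operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all partitions $\alpha$ for which the iterates of the $\alpha$-Farey transfer operator, multiplied by the wandering rate, converge to a positive multiple of the integral. This happens precisely when the wandering rate is regularly varying of order $1-\delta$, for some $\delta\in(0,1]$, and the Caravenna--Doney condition holds. For all these partitions we find the exact restriction on the size of an observable under which convergence is guaranteed. In particular, all integrable observables of bounded variation converge if and only if the wandering rate is moderately increasing. The main step is a strong renewal theorem for operators, with a necessary and sufficient condition and no prior assumption on the tails, which holds in the general framework of Melbourne and Terhesiu.
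\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An indifferent fixed point can force the absolutely continuous invariant measure of an interval map to be infinite. The iterates of the transfer operator then tend to zero away from the fixed point, and one asks for a normalisation under which they have a non-trivial limit. Thaler \cite{T:2000} showed, for a class of such maps, that the wandering rate is the right normalisation.

The scalar form of this question is the strong renewal theorem with infinite mean. For return times whose tails are regularly varying of order $-\delta$, it was proved by Garsia and Lamperti \cite{GL:1962} for $\delta\in(1/2,1)$, by Erickson \cite{E:1970} for $\delta=1$, and by Doney \cite{D:1997} for $\delta\le 1/2$ under a pointwise bound on the return probabilities. Caravenna and Doney \cite{CD:2019} replaced this bound by a necessary and sufficient condition, and Uchiyama \cite{U:2019} treated slowly varying truncated means. In the operator renewal theory initiated by Sarig \cite{S:2002}, the range $\delta\in(1/2,1]$ is due to Melbourne and Terhesiu \cite{MT:2012}, and the counterpart of Doney's theorem to Gou\"ezel \cite{G:2011}. Kautzsch, Kesseb\"ohmer, Samuel and Stratmann \cite{KKSS:2014} found that new obstructions arise for observables whose support reaches the fixed point. For $\delta$-expansive $\alpha$-Farey maps with $\delta>1/2$ they gave both sufficient conditions and counterexamples; see \cite{KKS:2014} for related work on the Farey map. Here we remove their hypothesis on the partition and replace their sufficient conditions by necessary and sufficient ones.

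Let $1=t_{1}>t_{2}>\cdots$ be a sequence which tends to zero and is not summable. Set $A_{n}\coloneqq[t_{n+1},t_{n})$, $a_{n}\coloneqq t_{n}-t_{n+1}$ and $\alpha\coloneqq\{A_{n}:n\in\mathbb{N}\}$. The \textit{$\alpha$-Farey map} $F_{\alpha}\colon[0,1]\to[0,1]$ fixes $0$ and is otherwise given by
\[
F_{\alpha}(x)\coloneqq\begin{cases}
(1-x)/a_{1} & \text{if } x\in[t_{2},1],\\
a_{n-1}(x-t_{n+1})/a_{n}+t_{n} & \text{if } x\in A_{n},\ n\ge2.
\end{cases}
\]
It is conservative and preserves the infinite measure $\mu_{\alpha}$ whose density $h_{\alpha}$ with respect to Lebesgue measure $\lambda$ equals $t_{n}/a_{n}$ on $A_{n}$, see \cite{KMS:2012}; we put $h_{\alpha}(1)\coloneqq1/a_{1}$. Its left inverse branch $F_{\alpha,0}$ maps $A_{n}$ affinely onto $A_{n+1}$, and its right inverse branch is $F_{\alpha,1}(x)=1-a_{1}x$. We use the version of the \textit{transfer operator} which is defined at each point of $(0,1]$ by
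\begin{equation}\label{eq:transfer}
\Fa v\coloneqq\frac{t_{n+1}}{t_{n}}\,v\circ F_{\alpha,0}+\frac{a_{n}}{t_{n}}\,v\circ F_{\alpha,1}\quad\text{on } A_{n},
\qquad \Fa v(1)\coloneqq v(t_{2}).
\end{equation}
The \textit{wandering rate} is $w_{n}\coloneqq t_{1}+\dots+t_{n}$. As in \cite{KKSS:2014}, it is called \textit{moderately increasing} if $w_{n}/w_{\lceil n/w_{n}^{2}\rceil}$ is bounded, and $F_{\alpha}$ is called \textit{$\delta$-expansive} if $(a_{n})$ is regularly varying of order $-(1+\delta)$. For $\delta\in(0,1]$ we set
\[
\gamma_{\delta}\coloneqq\frac{1}{\Gamma(\delta)\Gamma(2-\delta)}.
\]
In terms of the wandering rate, the condition of Caravenna and Doney reads
\begin{equation}\label{eq:CD}\tag{CD}
\lim_{\eta\downarrow0}\,\limsup_{n\to\infty}\; w_{n}\sum_{1\le k\le\eta n}\frac{k\,a_{n-k}}{w_{k}^{2}}=0.
\end{equation}
Our first result identifies the partitions for which Thaler's asymptotics hold.

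\begin{theorem}\label{thm:partition}
For an arbitrary $\alpha$-Farey map the following are equivalent.
\begin{enumerate}[label={\textup{(\roman*)}},leftmargin=*]
\item The sequence $w_{n}\,\mu_{\alpha}(A_{1}\cap F_{\alpha}^{-n}A_{1})$ has a limit $c\in(0,\infty)$.
\item There is a $c\in(0,\infty)$ such that, for every Riemann integrable $f\colon[0,1]\to\mathbb{R}$,
\[
\lim_{n\to\infty}w_{n}\Fa^{n}(f/h_{\alpha})=c\int f\dd\lambda
\]
uniformly on compact subsets of $(0,1]$.
\item For some $\delta\in(0,1]$ the wandering rate is regularly varying of order $1-\delta$, and \eqref{eq:CD} holds.
\end{enumerate}
In this case $c=\gamma_{\delta}$ in \textup{(i)} and \textup{(ii)}.
\end{theorem}

We call $F_{\alpha}$ \textit{$\delta$-admissible} if (iii) holds. This includes every $\delta$-expansive map with $\delta\in(0,1]$, see Remark~\ref{rmk:CD}. By an \textit{observable} we mean a $\mu_{\alpha}$-integrable function $v\colon(0,1]\to\mathbb{R}$ which is Riemann integrable on each compact subinterval of $(0,1]$. It may be unbounded near zero, and we measure its size by
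\[
b_{n}(v)\coloneqq t_{n}\sup_{A_{n}}\lvert v\rvert.
\]
For a $\delta$-admissible map, we say that $v$ \textit{converges to equilibrium} if $w_{n}\Fa^{n}v\to\gamma_{\delta}\int v\dd\mu_{\alpha}$ uniformly on compact subsets of $(0,1]$.

\begin{theorem}\label{thm:observables}
Let $\delta\in(0,1]$ and let $F_{\alpha}$ be $\delta$-admissible.
\begin{enumerate}[label={\textup{(\roman*)}},leftmargin=*]
\item Let $(b_{n})$ be a non-negative sequence. All observables $v$ satisfying $b_{n}(v)\le b_{n}$ for every $n$ converge to equilibrium if and only if $\sum_{n}b_{n}<\infty$ and
\begin{equation}\label{eq:K}\tag{K}
\lim_{n\to\infty}\sum_{n/2<j\le n}\frac{w_{n}}{w_{n+1-j}}\,b_{j}=0.
\end{equation}
A non-negative observable $v$ which is constant on each $A_{n}$ converges to equilibrium if and only if $(b_{n}(v))$ satisfies \eqref{eq:K}.
\item Let $(\beta_{n})$ be a positive non-increasing sequence with $\beta_{n}\to0$ and $\beta_{n}=O(\beta_{2n})$. All observables with $\sum_{n}b_{n}(v)<\infty$ and $b_{n}(v)=O(\beta_{n})$ converge to equilibrium if and only if $w_{n}=O(w_{\lceil1/\beta_{n}\rceil})$.
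\item The following are equivalent.
\begin{enumerate}[label={\textup{(\alph*)}}]
\item The wandering rate is moderately increasing.
\item All bounded observables with $\sum_{n}b_{n}(v)<\infty$ converge to equilibrium.
\item All observables of bounded variation converge to equilibrium.
\end{enumerate}
If they fail, then $\limsup_{n}w_{n}\Fa^{n}v=\infty$ throughout $A_{1}$ for some non-negative observable $v$ of bounded variation which is constant on each $A_{n}$.
\end{enumerate}
\end{theorem}

Both theorems rest on a result which does not use piecewise linearity. Let $F$ be a conservative measure preserving transformation of a $\sigma$-finite measure space $(X,\mu)$, with transfer operator $\widehat{F}$. Let $Y\subset X$ satisfy $\mu(Y)=1$, let $\phi$ be the first return time on $Y$, and put
\[
a_{n}\coloneqq\mu(\phi=n),\quad t_{n}\coloneqq\mu(\phi\ge n),\quad w_{n}\coloneqq\sum_{k=1}^{n}t_{k},\quad u_{n}\coloneqq\mu(Y\cap F^{-n}Y).
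\]
For $F=F_{\alpha}$ and $Y=A_{1}$ this agrees with the earlier notation. For functions $g$ on $Y$ define
\[
T_{n}g\coloneqq\one_{Y}\widehat{F}^{n}(\one_{Y}g),\qquad R_{n}g\coloneqq\one_{Y}\widehat{F}^{n}(\one_{\{\phi=n\}}g),\qquad Pg\coloneqq\Bigl(\int_{Y}g\dd\mu\Bigr)\one_{Y},
\]
and let $R(z)\coloneqq\sum_{n\ge1}z^{n}R_{n}$ for $\lvert z\rvert\le1$. Following \cite{MT:2012}, we suppose that there is a complex Banach space $\mathcal{B}\subset L^{\infty}(Y)$, containing the constants and with $\lVert\cdot\rVert_{\infty}\le\lVert\cdot\rVert_{\mathcal{B}}$, on which the following hold.
\begin{description}
\item[(H1)] Each $R_{n}$ acts on $\mathcal{B}$, and $\lVert R_{n}\rVert\le Ca_{n}$ with $C$ independent of $n$.
\item[(H2)] The number $1$ is an isolated eigenvalue of $R(1)$ with spectral projection of rank one, and $I-R(z)$ is invertible whenever $\lvert z\rvert\le1$ and $z\ne1$.
\end{description}
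Unlike in \cite{MT:2012}, we do not assume that the tails $t_{n}$ are regularly varying.

\begin{theorem}\label{thm:operator}
Under \textup{(H1)} and \textup{(H2)} the following are equivalent.
\begin{enumerate}[label={\textup{(\roman*)}},leftmargin=*]
\item $w_{n}u_{n}\to c$ for some $c\in(0,\infty)$.
\item $w_{n}T_{n}\to cP$ in the operator norm of $\mathcal{B}$, for some $c\in(0,\infty)$.
\item For some $\delta\in(0,1]$ the sequence $(w_{n})$ is regularly varying of order $1-\delta$, and \eqref{eq:CD} holds.
\end{enumerate}
In this case $c=\gamma_{\delta}$.
\end{theorem}

\begin{remark}\label{rmk:CD}
Let $(w_{n})$ be regularly varying of order $1-\delta$, with $\delta\in(0,1]$. If $\delta>1/2$, then \eqref{eq:CD} is automatic, since
\[
\max_{k\le\eta n}k/w_{k}^{2}\sim\eta^{2\delta-1}n/w_{n}^{2}
\quad\text{and}\quad
\sum_{k\le n/2}a_{n-k}\le t_{\lceil n/2\rceil}\le2w_{n}/n.
\]
If $a_{n}=O(w_{n}/n^{2})$, as is the case for $\delta$-expansive maps, then by Karamata's theorem the limit superior in \eqref{eq:CD} is $O(\eta^{2\delta})$. Thus Theorem~\ref{thm:operator} contains \cite[Theorem 2.1]{MT:2012} and, in this framework, the theorem of Gou\"ezel \cite{G:2011}, whose pointwise bound on $a_{n}$ it replaces by the optimal condition. For $\delta\le1/2$, condition \eqref{eq:CD} is strictly weaker than that bound, and it can fail \cite{CD:2019}. Systems with Gibbs--Markov first return maps and AFN maps which satisfy (H1) and (H2) are described in \cite[Section 11]{MT:2012}.
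\end{remark}

\begin{remark}
The observables in the main theorem of \cite{KKSS:2014} are bounded on each $A_{n}$ and have at most countably many discontinuities, so they are observables in our sense. Part (i) of that theorem is contained in the implication (a)$\Rightarrow$(b) of Theorem~\ref{thm:observables}\,(iii), and its hypothesis on the wandering rate turns out to be necessary. Part (ii) concerns $\delta>1/2$ and observables with $b_{n}(v)=O(n^{-1-\epsilon})$ for some $\epsilon>0$. By Theorem~\ref{thm:observables}\,(ii), summability and $b_{n}(v)=O(1/n)$ suffice for every $\delta\in(0,1]$. This is the lattice form of the condition in Erickson's key renewal theorem \cite[Theorem 3]{E:1970}. It is optimal for $\delta<1$, since then $w_{n}=O(w_{\lceil1/\beta_{n}\rceil})$ forces $\beta_{n}=O(1/n)$. For $\delta<1$ the wandering rate is never moderately increasing, so the divergence found in part (iii) of that theorem occurs for all $\delta\in(0,1)$. Example~\ref{ex:kappa} shows that it also occurs with $\delta=1$.

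The constant is printed in \cite{KKSS:2014} with $\Gamma(1+\delta)$ in place of $\Gamma(\delta)$. That is the constant for the averages of the iterates. The value $\gamma_{\delta}$ agrees with \cite[Theorem 2.1]{MT:2012}.
\end{remark}

\begin{remark}
The proof in \cite{CD:2019} uses local large deviations for sums of independent random variables. We proceed differently. Products of sufficiently many copies of $(I-R(z))^{-1}$ can be treated by Fourier inversion, and differentiation in $z$ then removes one factor at a time. Differentiating a generating function is a classical device, see for instance \cite{CNW:1973}. In the scalar case, the fact that strongly weighted renewal sums need no local condition appears in \cite{D:2015}. The necessity of regular variation leads to a functional equation which Kevei \cite{K:2026} recently solved in his work on the Dynkin--Lamperti problem, where the hypothesis is that $t_{n}\sum_{k\le n}u_{k}$ converges.
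\end{remark}

Section~\ref{sec:pre} contains the estimates on generating functions and verifies (H1) and (H2) for all $\alpha$-Farey maps. Theorem~\ref{thm:operator} is proved in Section~\ref{sec:operator}, and Theorems~\ref{thm:partition} and~\ref{thm:observables} in Section~\ref{sec:main}.

\begin{notation}
The letter $C$ denotes a finite positive constant which may change between occurrences. We write $x_{n}\sim y_{n}$ if $x_{n}/y_{n}\to1$, and $(f*g)(x)\coloneqq\int_{0}^{x}f(x-y)g(y)\dd y$. We use the uniform convergence theorem, Potter's bounds and Karamata's theorem for regularly varying functions as given in \cite[Section 1.5]{BGT:1987}.
\end{notation}

\section{Renewal operators and the $\alpha$-Farey system}\label{sec:pre}

We begin in the general setting, assuming (H1) and (H2). The operators $R_{n}$ and $T_{n}$ are positive, and
\[
\int R_{n}g\dd\mu=\int_{\{\phi=n\}}g\dd\mu,\qquad\int T_{n}\one_{Y}\dd\mu=u_{n}.
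\]
Since $R(1)$ preserves constants and integrals, the projection in (H2) is $P$. By the renewal equation $T_{n}=\sum_{j=1}^{n}T_{n-j}R_{j}$, the function $T(z)\coloneqq(I-R(z))^{-1}$, which is holomorphic for $\lvert z\rvert<1$, has Taylor coefficients $T_{n}$. It is continuous on the closed unit disk with the point $1$ removed.

We extend the wandering rate to $x\ge0$ by $w(x)\coloneqq\int_{Y}\min\{\phi,x\}\dd\mu$. This function is concave and non-decreasing, with right derivative $w'(x)=\mu(\phi>x)$. In particular $w(x)\le x$, the function $x/w(x)$ is non-decreasing, and
\begin{equation}\label{eq:concave}
\min\{1,s\}\le\frac{w(sx)}{w(x)}\le\max\{1,s\}\qquad(s,x>0).
\end{equation}
Hence $w_{n+1}\sim w_{n}$. Set $\psi(z)\coloneqq1-\sum_{n}a_{n}z^{n}$. For $\operatorname{Re}\zeta>0$, Fubini's theorem gives
\begin{equation}\label{eq:psi}
\psi(\e^{-\zeta})=\zeta\int_{0}^{\infty}\e^{-\zeta y}w'(y)\dd y=\zeta^{2}\int_{0}^{\infty}\e^{-\zeta y}w(y)\dd y.
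\end{equation}
When $w$ is regularly varying of order $1-\delta$, with $\delta\in(0,1]$, we put
\[
V(x)\coloneqq\frac{x}{\Gamma(2-\delta)\,w(x)},
\]
and we let $\nu$ be the measure on $[0,\infty)$ with $\nu([0,s])=s^{1-\delta}$ for $s>0$. For $\delta=1$ this is the unit mass at zero.

\begin{lemma}\label{lem:scalar}
Let $w$ be regularly varying of order $1-\delta$, with $\delta\in(0,1]$.
\begin{enumerate}[label={\textup{(\roman*)}},leftmargin=*]
\item For each $s>0$, we have $w(x)^{-1}\sum_{j\le sx}ja_{j}\to\delta s^{1-\delta}$ as $x\to\infty$.
\item As $\zeta\to0$ with $\operatorname{Re}\zeta>0$, we have $\psi(\e^{-\zeta})\sim(\zeta/\lvert\zeta\rvert)^{\delta}/V(1/\lvert\zeta\rvert)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The concave functions $s\mapsto w(sx)/w(x)$ converge to $s^{1-\delta}$ on $(0,\infty)$. Therefore their right derivatives $q_{x}(s)\coloneqq xw'(sx)/w(x)$ converge to $q(s)\coloneqq(1-\delta)s^{-\delta}$. As $\sum_{j\le y}ja_{j}=w(y)-yw'(y)$, this proves (i).

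For (ii) put $x\coloneqq1/\lvert\zeta\rvert$ and $\xi\coloneqq x\zeta$. By \eqref{eq:psi},
\[
\psi(\e^{-\zeta})=\xi\,\frac{w(x)}{x}\int_{0}^{\infty}\e^{-\xi s}q_{x}(s)\dd s.
\]
Fix $L>0$. On $[0,L]$ the measures $q_{x}(s)\dd s$ converge weakly to $\nu$, and the functions $s\mapsto\e^{-\xi s}$ are uniformly bounded and equicontinuous. Hence the integrals over $[0,L]$ converge uniformly in $\xi$. Since $q_{x}$ decreases to zero and $\lvert\int_{L}^{r}\e^{-\xi s}\dd s\rvert\le2$ for all $r>L$, integration by parts bounds the integral over $(L,\infty)$ by $2q_{x}(L)$. The corresponding integral for $\nu$ is bounded by $2q(L)$. Letting $x\to\infty$ and then $L\to\infty$, we obtain, uniformly in $\xi$,
\[
\int_{0}^{\infty}\e^{-\xi s}q_{x}(s)\dd s=\int\e^{-\xi s}\dd\nu(s)+o(1)=\Gamma(2-\delta)\xi^{\delta-1}+o(1).\qedhere
\]
\end{proof}

The next lemma is a variant of the estimates in \cite[Sections 3 and 4]{MT:2012}.

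\begin{lemma}\label{lem:resolvent}
As $s\uparrow1$, we have $\psi(s)T(s)\to P$. If $w$ is regularly varying of order $1-\delta$, with $\delta\in(0,1]$, then $\psi(\e^{-\zeta})T(\e^{-\zeta})\to P$ as $\zeta\to0$ with $\operatorname{Re}\zeta>0$, and
\begin{equation}\label{eq:Tbound}
\lVert T(\e^{-\zeta})\rVert\le C\,V(1/\lvert\zeta\rvert)\qquad(0<\operatorname{Re}\zeta\le1,\ \lvert\operatorname{Im}\zeta\rvert\le\pi).
\end{equation}
\end{lemma}

\begin{proof}
By (H1) and (H2), the inverse $Q(z)\coloneqq(I-R(z)+P)^{-1}$ exists and is continuous for $z$ near $1$ in the closed unit disk, and $Q(1)P=PQ(1)=P$. Put $g_{z}\coloneqq Q(z)\one_{Y}$. The function $(I-R(z))g_{z}=\one_{Y}-Pg_{z}$ is a constant, which we call $\Delta(z)$. Integrating, and using that $g_{z}\to\one_{Y}$ in $L^{\infty}$ as $z\to1$, we get
\[
\Delta(z)=\int_{Y}(1-z^{\phi})g_{z}\dd\mu=\psi(z)+o(\epsilon(z)),
\quad\text{where}\quad
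\epsilon(z)\coloneqq\int_{Y}\lvert1-z^{\phi}\rvert\dd\mu\to0.
\]
For $z\neq1$ the definition of $\Delta$ gives $\Delta TP=QP$, and we also have $T=T(I-R+P)Q=Q+TPQ$. Hence
\[
\Delta(z)T(z)=\Delta(z)Q(z)+Q(z)PQ(z)\to P.
\]
It follows that $\psi(z)T(z)\to P$ as $z\to1$ within any set on which $\epsilon=O(\lvert\psi\rvert)$. On $(0,1)$ we have $\epsilon=\psi$. In the regularly varying case, Lemma~\ref{lem:scalar}\,(ii) gives
\[
\epsilon(\e^{-\zeta})\le2\lvert\zeta\rvert\,w(1/\lvert\zeta\rvert)=O(\lvert\psi(\e^{-\zeta})\rvert).
\]
This proves both limits, and also \eqref{eq:Tbound} for small $\zeta$. For the remaining $\zeta$, the norm of $T(\e^{-\zeta})$ is bounded and $V\ge1/\Gamma(2-\delta)$.
\end{proof}

We now take $F=F_{\alpha}$ and $Y=A_{1}$. The map $G_{n}\coloneqq F_{\alpha,1}\circ F_{\alpha,0}^{n-1}$ is an affine bijection from $A_{1}$ onto $\{\phi=n\}$ with slope $-a_{n}$. Therefore $\mu_{\alpha}(\phi=n)=a_{n}$ and
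\begin{equation}\label{eq:RT}
R_{n}g=a_{n}\,g\circ G_{n},\qquad T_{n}=\sum_{r\ge1}\ \sum_{j_{1}+\dots+j_{r}=n}R_{j_{1}}\cdots R_{j_{r}}\qquad(n\in\mathbb{N}).
\end{equation}
We use these formulae, and $T_{0}=I$, to define $R_{n}g$ and $T_{n}g$ at every point of $A_{1}$ for an arbitrary function $g$. Note that $T_{n}\one_{A_{1}}$ is the constant $u_{n}$, and that $u_{n}\ge a_{1}^{n}>0$.

\begin{proposition}\label{prop:H1H2}
For every $\alpha$-Farey map, \textup{(H1)} and \textup{(H2)} hold on the space $\mathcal{B}$ of Lipschitz functions on $A_{1}$, with the norm $\lVert g\rVert_{\infty}+\operatorname{Lip}(g)$.
\end{proposition}

\begin{proof}
By \eqref{eq:RT}, we have $\lVert R_{n}\rVert\le a_{n}$ and $\operatorname{Lip}(R(z)g)\le\theta\operatorname{Lip}(g)$, where $\theta\coloneqq\sum_{n}a_{n}^{2}<1$. Thus $I-R(z)$ is invertible on the quotient of $\mathcal{B}$ by the constants. On the constants it is multiplication by $\psi(z)$, and $\operatorname{Re}\psi(z)\ge a_{1}(1-\operatorname{Re}z)>0$ for $z\ne1$. Hence $I-R(z)$ is invertible for $z\neq1$. Finally, $\ker P$ is invariant under $R(1)$ and $\operatorname{Lip}$ is an equivalent norm on it, so the spectral radius of $R(1)$ on $\ker P$ is at most $\theta$.
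\end{proof}

For an observable $v$ and $j\in\mathbb{N}$, let $v_{j}\coloneqq t_{j}\,v\circ F_{\alpha,0}^{j-1}$, regarded as a function on $A_{1}$. It is Riemann integrable, and
\[
\sup_{A_{1}}\lvert v_{j}\rvert=b_{j}(v),\qquad\int_{A_{1}}v_{j}\dd\mu_{\alpha}=\int_{A_{j}}v\dd\mu_{\alpha}.
\]
The following lemma records the first entrance decomposition used in \cite{MT:2012,KKSS:2014} and the extension theorem of \cite{KKSS:2014}.

\begin{lemma}\label{lem:decomposition}
For each observable $v$ and each $n\in\mathbb{N}$, we have everywhere on $A_{1}$ that
\begin{equation}\label{eq:decomposition}
\Fa^{n-1}v=\sum_{j=1}^{n}T_{n-j}v_{j}.
\end{equation}
If $w_{n}\Fa^{n}v$ converges to a constant uniformly on $A_{1}$, then it does so uniformly on compact subsets of $(0,1]$.
\end{lemma}

\begin{proof}
Let $g_{n}$ be the restriction of $\Fa^{n}v$ to $A_{1}$. For $x\in A_{1}$, applying \eqref{eq:transfer} successively at $x,F_{\alpha,0}(x),\dots,F_{\alpha,0}^{n-1}(x)$ gives $g_{n}=v_{n+1}+\sum_{j=1}^{n}R_{j}g_{n-j}$. Now \eqref{eq:decomposition} follows from \eqref{eq:RT} by induction. Next, on $A_{m}$ we have
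\[
t_{m+1}(\Fa^{n}v)\circ F_{\alpha,0}=t_{m}\Fa^{n+1}v-a_{m}(\Fa^{n}v)\circ F_{\alpha,1}.
\]
Since $w_{n+1}\sim w_{n}$ and $t_{m}-a_{m}=t_{m+1}$, uniform convergence to a constant on $A_{1}\cup A_{m}$ implies uniform convergence to the same constant on $A_{m+1}$. The point $1$ is covered by $\Fa^{n+1}v(1)=\Fa^{n}v(t_{2})$.
\end{proof}

\section{A strong renewal theorem for operators: Proof of Theorem~\ref{thm:operator}}\label{sec:operator}

In this section we work in the general setting and assume (H1) and (H2).

\subsection{Necessity of regular variation}

The following uniqueness statement, for monotone rather than concave solutions, is due to Kevei \cite{K:2026}, who credits the argument for $c=1$ to Totik. The identities \eqref{eq:Kidentities} also appear there. For completeness we give a short proof in the concave case, by means of a Harnack inequality.

\begin{lemma}\label{lem:unique}
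Let $\omega\colon(0,\infty)\to(0,\infty)$ be concave and non-decreasing, with $\omega(1)=1$. Suppose that, for some $c\in(0,\infty)$,
\begin{equation}\label{eq:functional}
\int_{0}^{x}\frac{\omega(y)}{\omega(x-y)}\dd y=\frac{x}{c}\qquad(x>0).
\end{equation}
Then $\omega(x)=x^{\rho}$, where $\rho$ is the unique number in $[0,1)$ with $\Gamma(1+\rho)\Gamma(1-\rho)=1/c$.
\end{lemma}

\begin{proof}
The function $\Gamma(1+\rho)\Gamma(1-\rho)=\pi\rho/\sin\pi\rho$ increases from $1$ to $\infty$ on $[0,1)$. The substitution $y\mapsto x-y$ turns the integrand in \eqref{eq:functional} into its reciprocal. Since $r+1/r\ge2$, with equality only for $r=1$, we have $c\le1$, and $c=1$ forces $\omega$ to be constant.

Let $c<1$. Then $\omega(0+)=0$, as otherwise letting $x\downarrow0$ in \eqref{eq:functional} would give $c=1$. Thus $\omega=1*\omega'$, and \eqref{eq:functional} says that $\omega'*(1/\omega)=1/c$ almost everywhere. With $\rho\in(0,1)$ as in the statement, $\sigma(x)\coloneqq x^{\rho}$ satisfies $\sigma'*(1/\sigma)=1/c$. For $K\coloneqq\sigma'*\omega'$, Tonelli's theorem gives, at every point,
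\begin{equation}\label{eq:Kidentities}
K*(1/\sigma)=\omega/c\quad\text{and}\quad K*(1/\omega)=\sigma/c.
\end{equation}
Put $f\coloneqq\sigma/\omega$ and $\Lambda(x,y)\coloneqq K(x-y)y^{-\rho}$. By \eqref{eq:Kidentities}, every linear combination $g$ of $f$ and $1$ satisfies
\begin{equation}\label{eq:meanvalue}
g(x)\int_{0}^{x}\Lambda(x,y)\dd y=\int_{0}^{x}\Lambda(x,y)g(y)\dd y\qquad(x>0).
\end{equation}
We have to show that $f$ is constant. First observe that
\[
\rho\,x^{\rho-1}\omega(x)\le K(x)\le4x^{\rho-1}\omega(x).
\]
The lower bound holds because $\sigma'$ decreases. For the upper bound, split the integral defining $K(x)$ at $x/2$, and use $\omega'(y)\le2\omega(x)/x$ for $y\ge x/2$. For $0<r\le x$ and $y\in[r/4,r/2]$ it follows that $\Lambda(x,y)\ge\frac{\rho}{2}\,\omega(x)x^{\rho-1}r^{-\rho}$, whereas
\[
\int_{0}^{r}\Lambda(x,s)\dd s\le4\omega(x)x^{\rho-1}\int_{0}^{r}(1-s/r)^{\rho-1}s^{-\rho}\dd s=\frac{4\pi}{\sin\pi\rho}\,\omega(x)x^{\rho-1}r^{1-\rho}.
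\]
Fix $0<r\le x_{0}$, suppose that $g$ is non-negative on $(0,x_{0}]$, and let $x$ minimise $g$ on $[r,x_{0}]$. Then \eqref{eq:meanvalue} gives $g(x)\int_{0}^{r}\Lambda(x,y)\dd y\ge\int_{0}^{r}\Lambda(x,y)g(y)\dd y$. With the two bounds on $\Lambda$ this yields
\begin{equation}\label{eq:Harnack}
\min_{[r,x_{0}]}g\ge\kappa\,\frac{4}{r}\int_{r/4}^{r/2}g(y)\dd y,
\end{equation}
where $\kappa>0$ depends only on $\rho$.

Since $f\ge f(r)/4$ on $[r/4,r/2]$, the choice $g=f$ shows that $f(r)\le4f(x_{0})/\kappa$. So the infimum $m$ and the supremum $M$ of $f$ on $(0,x_{0}]$ are finite. Adding \eqref{eq:Harnack} for $g=f-m$ and $g=M-f$, we obtain
\[
\Bigl(\min_{[r,x_{0}]}f-m\Bigr)+\Bigl(M-\max_{[r,x_{0}]}f\Bigr)\ge\kappa(M-m).
\]
The left-hand side tends to zero as $r\downarrow0$, so $M=m$. As $x_{0}$ was arbitrary and $f(1)=1$, we conclude that $\omega=\sigma$.
\end{proof}

\begin{proposition}\label{prop:Mercer}
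If $w_{n}u_{n}\to c\in(0,\infty)$, then there is a $\delta\in(0,1]$ such that $c=\gamma_{\delta}$ and $w$ is regularly varying of order $1-\delta$.
\end{proposition}

\begin{proof}
By the first assertion of Lemma~\ref{lem:resolvent},
\begin{equation}\label{eq:Abel}
\lim_{s\uparrow1}\psi(s)\sum_{n\ge0}u_{n}s^{n}=1.
\end{equation}
Let $H(x)\coloneqq\int_{1}^{x}\mathrm{d}y/w(y)$. Since $H(x)\ge\ln x$, the hypothesis gives $\sum_{n\le x}u_{n}\sim cH(x)$. On the other hand, $\psi(\e^{-1/x})\ge(1-\e^{-1})w(x)/x$, so by \eqref{eq:Abel},
\[
\sum_{n\le x}u_{n}\le\e\sum_{n\ge0}u_{n}\e^{-n/x}=O(x/w(x)).
\]
Hence there is a $\theta>0$ with $\theta H(x)\le x/w(x)=xH'(x)$ for large $x$. Thus $x^{-\theta}H(x)$ is eventually non-decreasing, and for $\eta\in(0,1)$,
\begin{equation}\label{eq:UI}
\limsup_{x\to\infty}\frac{w(x)}{x}\sum_{n\le\eta x}u_{n}\le\frac{c}{\theta}\,\eta^{\theta}.
\end{equation}

By \eqref{eq:concave} and the Arzel\`a--Ascoli theorem, the functions $s\mapsto w(sx)/w(x)$ form a relatively compact family for locally uniform convergence on $(0,\infty)$. Let $\omega$ be their limit along some sequence $x\to\infty$. It is positive, concave and non-decreasing, and $\omega(1)=1$. Along this sequence, for each $\tau>0$, we obtain from \eqref{eq:concave}, \eqref{eq:psi} and dominated convergence that
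\begin{align*}
\frac{x}{w(x)}\,\psi(\e^{-\tau/x})&\to\tau^{2}\int_{0}^{\infty}\e^{-\tau s}\omega(s)\dd s,\\
\frac{w(x)}{x}\sum_{n>\eta x}u_{n}\e^{-\tau n/x}&\to c\int_{\eta}^{\infty}\frac{\e^{-\tau s}}{\omega(s)}\dd s.
\end{align*}
Combining these limits with \eqref{eq:Abel} and \eqref{eq:UI}, and letting $\eta\downarrow0$, we find
\[
\int_{0}^{\infty}\e^{-\tau s}\omega(s)\dd s\int_{0}^{\infty}\frac{\e^{-\tau s}}{\omega(s)}\dd s=\frac{1}{c\tau^{2}}\qquad(\tau>0).
\]
In particular $1/\omega$ is integrable near zero, so $\omega*(1/\omega)$ is continuous. The uniqueness theorem for Laplace transforms now gives \eqref{eq:functional}. By Lemma~\ref{lem:unique}, every limit $\omega$ equals $s^{\rho}$, with $\rho$ determined by $c$. The proposition follows with $\delta\coloneqq1-\rho$.
\end{proof}

\subsection{Sufficiency and necessity of \eqref{eq:CD}}

For Lemmas~\ref{lem:top} to~\ref{lem:descent} we assume that $w$ is regularly varying of order $1-\delta$, with $\delta\in(0,1]$. Let $\mathcal{R}\coloneqq\{R_{j}/a_{j}:a_{j}>0\}$. The operators in $\mathcal{R}$ are positive and, by (H1), uniformly bounded. Moreover $P(R_{j}/a_{j})P=P$. For $k\in\mathbb{N}$ and $B=(B_{1},\dots,B_{k-1})\in\mathcal{R}^{k-1}$, define positive operators $T_{n}^{B}$ by
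\[
T^{B}(z)\coloneqq T(z)B_{1}T(z)\cdots B_{k-1}T(z)=\sum_{n\ge0}T_{n}^{B}z^{n}.
\]
For $k=1$ the tuple is empty and $T_{n}^{B}=T_{n}$. Set
\[
d_{k}(n)\coloneqq\frac{V(n+1)^{k}}{\Gamma(k\delta)\,(n+1)}\qquad(n\ge0),
\]
so that $d_{1}(n)=\gamma_{\delta}/w_{n+1}$. We consider the two statements
\begin{align*}
(S_{k})\colon\quad&\lim_{n\to\infty}\ \sup_{B\in\mathcal{R}^{k-1}}\bigl\lVert d_{k}(n)^{-1}T_{n}^{B}-P\bigr\rVert=0,\\
(L_{k})\colon\quad&\liminf_{n\to\infty}\ \inf_{B\in\mathcal{R}^{k-1}}d_{k}(n)^{-1}\int T_{n}^{B}\one_{Y}\dd\mu\ge1.
\end{align*}
The first implies the second. We prove $(S_{k})$ for large $k$ and then descend to $k=1$.

\begin{lemma}\label{lem:top}
If $k\delta>1$, then $(S_{k})$ holds.
\end{lemma}

\begin{proof}
Write $z_{n,\tau}\coloneqq\e^{-(1+i\tau)/n}$. By Cauchy's formula,
\[
\frac{n\,T_{n}^{B}}{V(n)^{k}}=\frac{1}{2\pi}\int_{-\pi n}^{\pi n}\frac{T^{B}(z_{n,\tau})}{V(n)^{k}}\,\e^{1+i\tau}\dd\tau.
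\]
As $V$ is regularly varying of order $\delta$, Lemmas~\ref{lem:scalar} and~\ref{lem:resolvent} give $T(z_{n,\tau})/V(n)\to(1+i\tau)^{-\delta}P$ for each $\tau$. Therefore $T^{B}(z_{n,\tau})/V(n)^{k}\to(1+i\tau)^{-k\delta}P$, uniformly in $B$. Choose $\delta'\in(1/k,\delta)$. On the range of integration $n/\lvert1+i\tau\rvert\ge1/4$, so \eqref{eq:Tbound} and Potter's bounds give, for all $n$ and $B$,
\[
\frac{\lVert T^{B}(z_{n,\tau})\rVert}{V(n)^{k}}\le C\,\frac{V(n/\lvert1+i\tau\rvert)^{k}}{V(n)^{k}}\le C\lvert1+i\tau\rvert^{-k\delta'}.
\]
The last function is integrable over $\mathbb{R}$. The lemma follows from dominated convergence and Laplace's formula
\[
\frac{1}{2\pi}\int_{\mathbb{R}}(1+i\tau)^{-k\delta}\e^{1+i\tau}\dd\tau=\frac{1}{\Gamma(k\delta)}.\qedhere
\]
\end{proof}

The descent is based on the identity $T'(z)=T(z)R'(z)T(z)$. For $B\in\mathcal{R}^{k-1}$, $1\le l\le k$ and $a_{j}>0$, let
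\[
B[l,j]\coloneqq(B_{1},\dots,B_{l-1},R_{j}/a_{j},B_{l},\dots,B_{k-1})\in\mathcal{R}^{k}.
\]
The entries of $B$ do not depend on $z$. Applying $z\frac{\mathrm{d}}{\mathrm{d}z}$ to $T^{B}(z)$ and comparing coefficients therefore gives
\[
nT_{n}^{B}=\sum_{l=1}^{k}\sum_{j=1}^{n}ja_{j}\,T_{n-j}^{B[l,j]},
\]
where terms with $a_{j}=0$ are omitted. We rewrite this as
\begin{equation}\label{eq:descent}
\frac{T_{n}^{B}}{d_{k}(n)}=\sum_{m=0}^{n-1}p_{k}(n,m)\;\frac{1}{k}\sum_{l=1}^{k}\frac{T_{m}^{B[l,n-m]}}{d_{k+1}(m)},
\end{equation}
with the non-negative weights
\[
p_{k}(n,m)\coloneqq\frac{k\,(n-m)\,a_{n-m}\,d_{k+1}(m)}{n\,d_{k}(n)}.
\]

\begin{lemma}\label{lem:weights}
Let $k\in\mathbb{N}$ and $M\in\mathbb{N}_{0}$.
\begin{enumerate}[label={\textup{(\roman*)}},leftmargin=*]
\item We have $\lim_{\eta\downarrow0}\lim_{n\to\infty}\sum_{\eta n<m<n}p_{k}(n,m)=1$.
\item There is a constant $C_{k}$ with $p_{k}(n,m)\le C_{k}\,p_{1}(n,m)$ for $0\le m<n$.
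\item Condition \eqref{eq:CD} is equivalent to $\lim_{\eta\downarrow0}\limsup_{n\to\infty}\sum_{M\le m\le\eta n}p_{1}(n,m)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum in (i) equals
\[
\frac{k\,w_{n}\,d_{k+1}(n)}{n\,d_{k}(n)}\ \sum_{1\le j<(1-\eta)n}\frac{ja_{j}}{w_{n}}\,\frac{d_{k+1}(n-j)}{d_{k+1}(n)}.
\]
The factor in front converges to $k\Gamma(k\delta)/(\Gamma(2-\delta)\Gamma((k+1)\delta))$. By Lemma~\ref{lem:scalar}\,(i), the measures with mass $ja_{j}/w_{n}$ at $j/n$, for $j<(1-\eta)n$, converge weakly to the restriction of $\delta\nu$ to $[0,1-\eta]$. Also, $d_{k+1}$ is regularly varying of order $(k+1)\delta-1$. By the uniform convergence theorem, the sum over $j$ thus converges to
\[
\delta\int_{[0,1-\eta]}(1-s)^{(k+1)\delta-1}\dd\nu(s).
\]
As $\eta\downarrow0$, this tends to $\delta\,\Gamma(2-\delta)\Gamma((k+1)\delta)/\Gamma(k\delta+1)$: for $\delta<1$ the limit is a beta integral, and for $\delta=1$ both expressions equal one. The product of the two limits is one, which proves (i).

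Part (ii) holds because $V$ is non-decreasing. For (iii), note that for $0\le m\le n/2$ the weight $p_{1}(n,m)$ lies between two positive constant multiples of
\[
w_{n}\,a_{n-m}\,(m+1)/w_{m+1}^{2}.
\]
This gives the claim for $M=1$. Replacing $(n,m)$ by $(n+1,m+1)$ changes the last expression only by a factor which is bounded away from zero and infinity. Hence the condition in (iii) does not depend on $M$.
\end{proof}

\begin{lemma}\label{lem:descent}
The statement $(L_{k})$ holds for all $k\in\mathbb{N}$. Under \eqref{eq:CD}, so does $(S_{k})$.
\end{lemma}

\begin{proof}
Both statements hold for $k>1/\delta$ by Lemma~\ref{lem:top}, and we use downward induction.

Assume $(L_{k+1})$. Apply \eqref{eq:descent} to $\one_{Y}$ and integrate. All terms are non-negative, so we may discard those with $m\le\eta n$. Letting $n\to\infty$ and then $\eta\downarrow0$, we obtain $(L_{k})$ from Lemma~\ref{lem:weights}\,(i).

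Assume $(S_{k+1})$ and \eqref{eq:CD}. The numbers $\epsilon_{m}\coloneqq\sup_{B\in\mathcal{R}^{k}}\lVert d_{k+1}(m)^{-1}T_{m}^{B}-P\rVert$ are finite, since $\mathcal{R}$ is bounded, and they tend to zero. By \eqref{eq:descent}, for each $B\in\mathcal{R}^{k-1}$,
\[
\bigl\lVert d_{k}(n)^{-1}T_{n}^{B}-P\bigr\rVert\le\sum_{m=0}^{n-1}p_{k}(n,m)\,\epsilon_{m}+\lVert P\rVert\,\Bigl\lvert\sum_{m=0}^{n-1}p_{k}(n,m)-1\Bigr\rvert.
\]
Split both sums at $m=\eta n$, and let $n\to\infty$ and then $\eta\downarrow0$. By Lemma~\ref{lem:weights}, with $M=0$, the total weight of the range $m\le\eta n$ tends to zero and that of the range $m>\eta n$ tends to one. Hence the right-hand side tends to zero, which is $(S_{k})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:operator}]
If (iii) holds, then Lemma~\ref{lem:descent} gives $(S_{1})$, which is (ii) with $c=\gamma_{\delta}$. Applying (ii) to $\one_{Y}$ and integrating gives (i).

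Assume (i). By Proposition~\ref{prop:Mercer}, $w$ is regularly varying of order $1-\delta$ for some $\delta\in(0,1]$, and $u_{n}\sim d_{1}(n)$. By $(L_{2})$, there is an $M$ such that $\int T_{m}^{B}\one_{Y}\dd\mu\ge d_{2}(m)/2$ for all $m\ge M$ and $B\in\mathcal{R}$. From \eqref{eq:descent} with $k=1$, positivity and $(L_{2})$, we obtain for fixed $\eta$ and $n\to\infty$,
\[
\frac{u_{n}}{d_{1}(n)}\ge\frac{1}{2}\sum_{M\le m\le\eta n}p_{1}(n,m)+(1-o(1))\sum_{\eta n<m<n}p_{1}(n,m).
\]
The left-hand side tends to one. Parts (i) and (iii) of Lemma~\ref{lem:weights} now give \eqref{eq:CD}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:partition} and~\ref{thm:observables}}\label{sec:main}

We return to $F=F_{\alpha}$ and $Y=A_{1}$. Suppose that $F_{\alpha}$ is $\delta$-admissible. By Theorem~\ref{thm:operator} and Proposition~\ref{prop:H1H2}, for each Lipschitz function $g$ on $A_{1}$,
\begin{equation}\label{eq:local}
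w_{n}T_{n}g\to\gamma_{\delta}\int_{A_{1}}g\dd\mu_{\alpha}\quad\text{uniformly on } A_{1}.
\end{equation}
A Riemann integrable function lies, at every point, between two Lipschitz functions whose integrals are arbitrarily close. Since $T_{n}$ is positive, this standard approximation extends \eqref{eq:local} to all Riemann integrable $g$. Further, as $u_{m}>0$ for all $m$,
\begin{equation}\label{eq:twosided}
C^{-1}\le w_{m+1}u_{m}\le C\qquad(m\ge0).
\end{equation}

\subsection{The criterion for observables}

\begin{proof}[Proof of Theorem~\ref{thm:observables}\,\textup{(i)}]
Suppose that $(b_{n})$ is summable and satisfies \eqref{eq:K}, and let $b_{n}(v)\le b_{n}$ for all $n$. For fixed $J$, by \eqref{eq:local},
\begin{equation}\label{eq:head}
w_{n}\sum_{j=1}^{J}T_{n-j}v_{j}\to\gamma_{\delta}\sum_{j=1}^{J}\int_{A_{j}}v\dd\mu_{\alpha}\quad\text{uniformly on } A_{1}.
\end{equation}
Since $\lvert T_{n-j}v_{j}\rvert\le b_{j}u_{n-j}$, it follows from \eqref{eq:twosided} and \eqref{eq:concave} that
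\[
w_{n}\sum_{j=J+1}^{n}\lvert T_{n-j}v_{j}\rvert\le2C\sum_{j>J}b_{j}+C\sum_{n/2<j\le n}\frac{w_{n}}{w_{n+1-j}}\,b_{j}.
\]
Let $n\to\infty$ and then $J\to\infty$. By Lemma~\ref{lem:decomposition}, $v$ converges to equilibrium.

Next let $(b_{n})$ be summable and let $v$ equal $b_{j}/t_{j}$ on $A_{j}$, so that $v_{j}=b_{j}$. Every non-negative observable which is constant on each atom has this form. If $v$ converges to equilibrium, then \eqref{eq:decomposition} and \eqref{eq:head} give, for every $J$,
\[
\limsup_{n\to\infty}\,w_{n}\sum_{n/2<j\le n}b_{j}u_{n-j}\le\gamma_{\delta}\sum_{j>J}b_{j}.
\]
By \eqref{eq:twosided}, this implies \eqref{eq:K}.

It remains to show that summability is necessary. Let $\sum_{n}b_{n}=\infty$, and divide $\mathbb{N}$ into consecutive finite blocks $D_{1},D_{2},\dots$ with $\sum_{j\in D_{i}}b_{j}\ge i$. The set $E_{m}\coloneqq A_{1}\cap F_{\alpha}^{-m}A_{1}$ is a finite union of intervals and has measure $u_{m}$. It contains the image of every composition of maps $G_{j}$ whose indices sum to $m$, so $T_{m}\one_{E_{m}}=u_{m}$ on $A_{1}$ by \eqref{eq:RT}. As $w_{m}\to\infty$, we have $u_{m}\to0$. Choose $n_{i}>\max D_{i}$ with $\sum_{j\in D_{i}}b_{j}u_{n_{i}-j}\le2^{-i}$, and define $v$ by $v(1)\coloneqq0$ and
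\[
v_{j}\coloneqq b_{j}\one_{E_{n_{i}-j}}\qquad(j\in D_{i}).
\]
Then $v\ge0$ and $\int v\dd\mu_{\alpha}\le1$, so $v$ is an observable, and $b_{j}(v)\le b_{j}$. However, by \eqref{eq:decomposition} and \eqref{eq:twosided}, we have on $A_{1}$ that
\[
w_{n_{i}}\Fa^{n_{i}-1}v\ge w_{n_{i}}\sum_{j\in D_{i}}b_{j}u_{n_{i}-j}\ge i/C\to\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
The equivalence of (i) and (iii), and the value of $c$, follow from Theorem~\ref{thm:operator} and Proposition~\ref{prop:H1H2}. Taking $f=h_{\alpha}\one_{A_{1}}$ shows that (ii) implies (i).

Assume (iii). If $f$ is Riemann integrable, then $f/h_{\alpha}$ is an observable with $b_{n}(f/h_{\alpha})\le a_{n}\sup\lvert f\rvert$. By Theorem~\ref{thm:observables}\,(i), it is enough to verify \eqref{eq:K} for the sequence $(a_{n})$. Using $w_{k}\le k$ and \eqref{eq:concave}, we have for $\eta\in(0,1/2)$,
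\[
\sum_{n/2<j\le n}\frac{w_{n}}{w_{n+1-j}}\,a_{j}\le w_{n+1}\sum_{1\le k\le\eta(n+1)}\frac{k\,a_{n+1-k}}{w_{k}^{2}}+\frac{1}{\eta}\sum_{j>n/2}a_{j}.
\]
Letting $n\to\infty$ and then $\eta\downarrow0$, we obtain \eqref{eq:K} from \eqref{eq:CD}.
\end{proof}

\subsection{Optimal growth conditions}

\begin{proof}[Proof of Theorem~\ref{thm:observables}\,\textup{(ii)}]
Write $N(n)\coloneqq\lceil1/\beta_{n}\rceil$. By the assumptions on $(\beta_{n})$, we have $N(n)\to\infty$ and
\begin{equation}\label{eq:beta}
1/N(n)\le\beta_{j}\le C/N(n)\qquad(n/2<j\le n).
\end{equation}
Suppose that $w_{n}=O(w_{N(n)})$, and let $(b_{n})$ be non-negative and summable with $b_{n}=O(\beta_{n})$. Fix $\theta\in(0,1)$ and split the sum in \eqref{eq:K} according to whether $k=n+1-j$ is at most $\theta N(n)$. By \eqref{eq:beta} and \eqref{eq:concave}, the sum is at most
\[
C\,\frac{w_{N(n)}}{N(n)}\sum_{1\le k\le\theta N(n)}\frac{1}{w_{k}}+\frac{C}{\theta}\sum_{j>n/2}b_{j},
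\]
with $C$ independent of $\theta$. By Karamata's theorem this converges to $C\theta^{\delta}/\delta$. Since $\theta$ was arbitrary, \eqref{eq:K} holds and part (i) applies.

If $w_{n}/w_{N(n)}$ is unbounded, choose $n_{1}<n_{2}<\cdots$ with $w_{n_{i}}\ge4^{i}w_{N(n_{i})}$. Then $N(n_{i})\le n_{i}/4$ by \eqref{eq:concave}. Put
\[
b_{j}\coloneqq\beta_{j}\sum_{i\ge1}2^{-i}\,\one_{(n_{i}-N(n_{i}),\,n_{i}]}(j).
\]
Then $b_{j}\le\beta_{j}$. By \eqref{eq:beta}, the sequence $(b_{j})$ is summable, and for $n=n_{i}$ the sum in \eqref{eq:K} is at least $2^{-i}w_{n_{i}}/w_{N(n_{i})}\ge2^{i}$. By part (i), the observable $\sum_{j}(b_{j}/t_{j})\one_{A_{j}}$ does not converge to equilibrium.
\end{proof}

\subsection{Bounded observables and counterexamples}

As in \cite{KKSS:2014}, the counterexample below is a weighted sum of indicator functions of blocks of atoms. We select the blocks by their measure, so that no regularity of $(t_{n})$ is needed.

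\begin{proof}[Proof of Theorem~\ref{thm:observables}\,\textup{(iii)}]
The sequence $\beta_{n}\coloneqq w_{n}/n$ is non-increasing, tends to zero and satisfies $t_{n}\le\beta_{n}\le2\beta_{2n}$. Under (a) we have $w_{n}\le Cw_{\lceil n/w_{n}^{2}\rceil}\le Cw_{\lceil1/\beta_{n}\rceil}$. A bounded observable has $b_{n}(v)=O(t_{n})$, so (b) follows from part (ii).

An observable of bounded variation is bounded, and $b_{n}(v)\le\int_{A_{n}}\lvert v\rvert\dd\mu_{\alpha}+\operatorname{Var}_{A_{n}}(v)$, which is summable. Hence (b) implies (c).

Now suppose that (a) fails. We claim that $w_{N}/w(N/w_{N})$, $N\in\mathbb{N}$, is unbounded. Otherwise, by \eqref{eq:concave} and the monotonicity of $x/w(x)$, there is a $C\ge1$ with $w(x)\le Cw(x/w(x))$ for all real $x\ge1$. Applying this both to $x$ and to $y\coloneqq x/w(x)\ge1$ gives
\[
w(x)\le C^{2}w(y/w(y))\le C^{2}w(Cx/w(x)^{2})\le C^{3}w(x/w(x)^{2}),
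\]
which implies (a). This proves the claim.

Given $i\in\mathbb{N}$, choose $N$ with $w_{N}\ge4^{i}w(N/w_{N})$, and let $n_{i}$ be the least integer with $w_{n_{i}}\ge w_{N}/2$. Then
\[
Nt_{n_{i}}\ge t_{n_{i}}+\dots+t_{N}>w_{N}/2.
\]
Let $k_{i}$ be the least positive integer with $t_{n_{i}-k_{i}+1}+\dots+t_{n_{i}}\ge1$, which exists because $t_{1}=1$. The interval $I_{i}\coloneqq A_{n_{i}-k_{i}+1}\cup\dots\cup A_{n_{i}}$ satisfies $1\le\mu_{\alpha}(I_{i})\le2$. Moreover, $k_{i}\le1+1/t_{n_{i}}\le3N/w_{N}$, so \eqref{eq:concave} gives $w_{n_{i}}/w_{k_{i}}\ge4^{i}/6$. In particular $n_{i}\to\infty$. The function
\[
v\coloneqq\sum_{i\ge1}2^{-i}\one_{I_{i}}
\]
is non-negative and constant on each atom, and both its variation and its integral are at most $2$. By \eqref{eq:decomposition} and \eqref{eq:twosided}, we have on $A_{1}$ that
\[
w_{n_{i}}\Fa^{n_{i}-1}v\ge2^{-i}w_{n_{i}}\sum_{j=n_{i}-k_{i}+1}^{n_{i}}t_{j}u_{n_{i}-j}\ge\frac{2^{-i}w_{n_{i}}}{C\,w_{k_{i}}}\ge\frac{2^{i}}{6C}.
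\]
This proves the last assertion of the theorem, and shows that (c) implies (a).
\end{proof}

\begin{example}\label{ex:kappa}
Let $\kappa\in(0,1)$ and let $a_{n}$ be proportional to
\[
n^{-2}(\ln(n+1))^{\kappa-1}\exp\bigl((\ln(n+1))^{\kappa}\bigr).
\]
Then $F_{\alpha}$ is $1$-expansive, $t_{n}\sim na_{n}$ and $w_{n}\sim C\exp((\ln n)^{\kappa})$. It follows that
\[
\ln\bigl(w_{n}/w_{\lceil n/w_{n}^{2}\rceil}\bigr)=(2\kappa+o(1))(\ln n)^{2\kappa-1}+o(1).
\]
So for this family, all observables of bounded variation converge to equilibrium if and only if $\kappa\le1/2$.
\end{example}

\end{document}
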